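\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{A.\arabic{alem}}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tU}{\widetilde U}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the instability of quasi-periodically time-dependent quantum systems}
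\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
KAM theory shows that a quantum system with growing gaps remains stable, for most frequencies, under a small quasi-periodic perturbation. We prove that without smallness this principle fails as soon as there are four frequencies. Let $H_0$ be any self-adjoint operator with pure point spectrum and let $\nu\geq4$. We construct a $C^\infty$ function $V$ on the $\nu$-torus, with values in smoothing operators of rank at most two, such that the quasi-energy spectrum of $H_0+V(\theta+\omega t)$ is purely absolutely continuous for all $\omega$ in the unit cube outside a set of arbitrarily small measure. If $H_0$ is semibounded and discrete, the time average of the energy then tends to infinity for every initial state and every phase, however fast the gaps grow. For eigenvalues of power growth the energy can exceed any prescribed function of order $t^{o(1)}$, so that Nenciu's upper bound is optimal on a set of frequencies of positive measure.
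\end{abstract}

\section{Introduction}

We consider a quantum system described by a Hamiltonian $H(t)=H_0+V(\theta+\omega t)$. Here $H_0$ has pure point spectrum and $V$ is a smooth function on the torus $\T^\nu$ with values in bounded Hermitian operators. The system is called dynamically stable if the energy remains bounded along every trajectory starting in the domain of $H_0$. One keeps $H_0$ and $V$ fixed, regards $\omega\in\R^\nu$ as a parameter, and asks whether instability is confined to exceptional frequencies.

When the gaps of $H_0$ grow like a power, the known results suggest that it is. For $\nu=1$ and a smooth perturbation of any size, the quasi-energy operator has no absolutely continuous spectrum \cite{How}. For any $\nu$ the energy is $O(t^\epsilon)$ for every $\epsilon>0$ \cite{Nen}. For small $V$ the quantum KAM method gives pure point spectrum for most frequencies \cite{Bel,DS,BJL,BG}. It is shown in \cite{DSSV}, the starting point of this paper, that in the periodic case the method also yields a differentiable Floquet decomposition and hence dynamical stability. Related perturbative theorems are known for the Laplacian on a torus \cite{EK} and for the Anderson model \cite{BW}.

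Smooth unstable examples are known as well. They rely either on resonances \cite{Bou,Eli,Mas} or on a topological property of a prescribed monodromy matrix \cite{BJL,Fra}. In both cases the perturbation is adapted to the frequency. To our knowledge, no smooth bounded perturbation of a Hamiltonian with growing gaps has been shown to be unstable on a set of frequencies of positive measure.

There is nevertheless a physical reason to expect such perturbations. After a Fourier transform in $\theta$, the quasi-energy operator describes a particle on $\Z^\nu$ in the electric field $\omega$. The field confines the particle in one direction and leaves $\nu-1$ directions free, so one expects an Anderson transition for $\nu\geq4$; see \cite{CGS,LCC} for this picture. Absolutely continuous spectrum for the Anderson model itself was obtained only recently \cite{OAI}, see also \cite{YY}. That model has an independent random variable at each site, whereas here the hopping is translation invariant and the potential is linear.

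In the present paper we show that for $\nu\geq4$ no condition on the spectrum of $H_0$ ensures stability at almost every frequency. For every $H_0$ we construct a single smooth perturbation of rank at most two such that, on a set of frequencies of nearly full measure, the quasi-energy spectrum is purely absolutely continuous and every state leaves every finite set of levels in the time mean (Theorem~\ref{thm:main}). For semibounded discrete $H_0$ the time average of the energy of every state diverges. If the eigenvalues grow like a power, the divergence can be faster than any given function $t^{o(1)}$ (Corollary~\ref{cor:energy}).

The perturbation is a sum of independent Gaussian fields. The $j$th field has a size of about $T_j^{-1/2}$, so it becomes effective at times of order $T_j$. Its bandwidth is only $T_j^{o(1)}$, which makes the sum smooth. Such a field is strongly correlated along a trajectory. The main point is that in the interaction picture generated by the preceding fields it acts like white noise, and this in turn prepares the same situation for the following fields. The trajectory on the torus returns within time $T$ to a distance of about $T^{-1/(\nu-1)}$, while the evolutions at two phases decorrelate already at a distance of about $T^{-1/2}$. This is the origin of the condition $\nu\geq4$.

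Switching on the randomness scale by scale is familiar from random band matrices and from \cite{OAI}; see \cite{YY} for the history. The use of few new random variables per scale resembles the generators of \cite{INW}. We also use the Gaussian interpolation of Slepian and Kahane, dyadic summation in the manner of Rademacher, Menshov and Young, and Gordin's martingale decomposition. The summation lemmas are collected in the Appendix.

\section{The quasi-energy operator and the perturbation}

Let $e_1,e_2,\dots$ be an orthonormal basis of $\HH$ with $H_0e_m=h_me_m$, and set $E_{mm'}=|e_m\rangle\langle e_{m'}|$. Let $\T=\R/\Z$, and let $U(t;\theta)$ be the propagator of $H_0+V(\theta+\omega t)$ from time $0$ to time $t$. The quasi-energy operator $K=-\ii\omega\cdot\partial_\theta+H_0+V(\theta)$ in $L^2(\T^\nu,\HH)$ is defined by
\[
(e^{\ii tK}\Psi)(\theta)=U(t;\theta)^{-1}\Psi(\theta+\omega t).
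\]
Put $n=\nu-1\geq3$ and write $\theta=(x,u)\in\T^n\times\T$ and $\omega=\omega_\nu(\alpha,1)$. For $x\in\T^n$, let $|x|$ be the distance to $0$. We denote by $\Omega(c_0)$ the set of $\omega\in(0,1)^\nu$ such that
\begin{equation}\label{eq:dioph}
\omega_\nu\geq c_0,\qquad |r\alpha|\geq c_0|r|^{-7/20}\quad\text{for all }r\in\Z\setminus\{0\}.
\end{equation}
Since $7n/20>1$, the measure of $\Omega(c_0)$ tends to $1$ as $c_0\to0$. Until the last section we fix $\omega\in\Omega(c_0)$.

We rescale time by setting $U_t(x)=U(t/\omega_\nu;(x,0))$, and we write $x_s=x+s\alpha$. The time interval $[s,s+1]$, $s\in\Z$, is called a \emph{cell}. The monodromy operator in $L^2(\T^n,\HH)$ is
\[
(\mathcal U\Psi)(x)=U_1(x)^{-1}\Psi(x+\alpha).
\]
The unitary map $\Psi\mapsto U_u(x)^{-1}\Psi(x+u\alpha,u)$, $0\leq u<1$, transforms $e^{\ii K/\omega_\nu}$ into $\mathcal U\otimes1$. Hence $K$ is purely absolutely continuous if $\mathcal U$ is.

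\subsection{The scales}

Fix a non-increasing function $\eta:[1,\infty)\to(0,1]$ which tends to zero and for which $\tau^{1/10}\eta(\tau)$ is non-decreasing. Constants $c,C$ may depend on $H_0$, $\nu$, $c_0$ and $\eta$, but not on $j$ or on the large parameter $\tau_0$, which is chosen last. Define
\begin{gather*}
\eta_j=\eta(\tau_j),\quad \tau_{j+1}=(1+\eta_j)\tau_j,\quad
\mu_j=2^{\lceil\eta_j\tau_j\rceil},\quad q_j=2^{\lceil\eta_j^3\tau_j\rceil},\\
M_j=\mu_j^{100},\quad T_0=1,\quad T_{j+1}=M_jT_j,\quad \eps_j=q_j^{-4}T_j^{-1/2}.
\end{gather*}
The sequences $\mu_j$ and $q_j$ are non-decreasing. For fixed $r$, as $\tau_j\to\infty$,
\begin{equation}\label{eq:scales}
\mu_{j+r}=\mu_j^{1+o(1)},\quad 2^j+\tau_j=q_j^{o(1)},\quad
q_0q_1\cdots q_j=\mu_j^{o(1)},\quad \log T_{j+r}=O(\tau_j).
\end{equation}
The first and the last relation are immediate. For the second, $\eta(\tau)\geq c\tau^{-1/10}$ gives $\tau_j^{1/10}\geq cj$ and $\log q_j\geq c\tau_j^{7/10}$. The third follows from
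\[
\sum_{i\leq j}\eta_i^3\tau_i\leq\eta_j^2\sum_{i\leq j}(\tau_j/\tau_i)^{1/5}(\tau_{i+1}-\tau_i)\leq C\eta_j^2\tau_j .
\]
By the first relation, $T_j\geq M_j^{r/2}$ for $j\geq r$ and large $\tau_j$. In particular $M_j=T_j^{o(1)}$ as $j\to\infty$. We set $B_j=M_j^{200}$ for $j\geq1$. The same relation allows us to choose $B_0=M_0^{C_0}$, with $C_0=C_0(\nu)\geq200$, so that
\begin{equation}\label{eq:B0}
\sum_{j\geq1}\eps_jB_j^{\,n+3}\leq B_0/M_0 .
\end{equation}
Finally, $N_j$ is the largest integer $N\leq q_j$ such that $|h_m|\leq M_j$ for all $m\leq N$. Then $3\leq N_0\leq N_1\leq\dots$ and $N_j\to\infty$.

\subsection{The random perturbation}

Let $\gamma$ be the convolution square of an even, smooth, non-negative function on $\R^n$, chosen so that $\gamma(0)=1$ and $\gamma(x)=0$ for $|x|\geq1$. Then $1-\gamma(x)\geq c\min(1,|x|^2)$. We regard $\gamma_j(x)=\gamma(2B_jx)$ as a function on $\T^n$. Let $G_{j,m}$, $2\leq m\leq N_j$, be independent circularly symmetric complex Gaussian fields on $\T^n$ with
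\[
\E\,G_{j,m}(x)\overline{G_{j,m}(x')}=\gamma_j(x-x').
\]
Choose $0\leq\chi\in C_0^\infty(0,1)$ of integral $1$ and put $\chi_j(u)=B_j^2\chi(B_j^2(u-2^{-j-1}))$. The support of $\chi_j$ is called the $j$th \emph{layer}. The layers are disjoint, and in each cell those with a larger index come first. We define
\begin{equation}\label{eq:V}
V=\sum_{j\geq0}V_j,\qquad
V_j(x,u)=\eps_j\chi_j(u)\sum_{m=2}^{N_j}\Big(G_{j,m}(x)E_{m1}+\overline{G_{j,m}(x)}E_{1m}\Big).
\end{equation}
The law of $V$ does not depend on $\omega$. We have $V=|f\rangle\langle e_1|+|e_1\rangle\langle f|$. For each $r$, the expected $C^r$ norm of the $j$th term of $H_0^rf$ is $T_j^{-1/2+o(1)}$. Hence all the functions $H_0^rf$ are almost surely smooth. By the Gaussian bound for suprema, the event
\begin{equation}\label{eq:E}
\|G_{j,m}\|_{C^r}\leq q_jB_j^{\,r}\qquad\text{for all }j,\ m\text{ and }r\leq n+2
\end{equation}
has probability at least $1-\sum_je^{-q_j}$.

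By \emph{system $k$}, $0\leq k\leq\infty$, we mean the Hamiltonian $H_0+\sum_{j<k}V_j$. It is convenient to add to $\HH$ a basis vector $e_0$, with $h_0=0$, which is never coupled.

The proof proceeds in stages. At stage $j$ we omit the index $j$ from $q,\mu,M,\eps,N$ and from the number $\Lambda_j$ defined below, and we write
\[
a\lesssim b\quad\text{if}\quad a\leq q^Cb .
\]
Let $k(j)$ be the least $k$ with $T_k\geq T_{j+4}^{30}$. On the event (\ref{eq:E}), the propagators of systems $k(j)$ and $\infty$ differ by at most $T_{j+4}^{-13}$ up to time $T_{j+4}$. This error is negligible in all estimates of stage $j$. Moreover $\tau_{k(j)}=O(\tau_j)$, so that $N_{k(j)}\lesssim1$. Thus stage $j$ takes place in a space of dimension $\lesssim1$, where the usual norms on matrices and tensors are equivalent in the sense of $\lesssim$. We use the Hilbert--Schmidt norm for these, and the operator norm for maps acting on them, such as $\Ad U:X\mapsto UXU^{-1}$.

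\section{Sums along trajectories}

An array $(z_s)$ indexed by a box in $\Z^p$ is \emph{controlled} by a measure $W$ if $\|\sum_{s\in Q}z_s\|^2\leq W(Q)$ for every sub-box $Q$. Tensor products are controlled by product measures, and sums over one index by marginals. The letters $I,J$ denote intervals of integers.

\subsection{A weight for close returns}

Put $d_0=\dots=d_3=\mu_0^{-5}/B_0$ and $d_i=T_{i-3}^{-1/2}/B_0$ for $i\geq4$. For $d>0$ let $i(d)$ be the least index with $d\geq d_i$, and set
\[
\ell(d)=T_{i(d)}\,\mu_{i(d)}^{50},\qquad \ell(0)=\infty .
\]
This will be an upper bound for the decorrelation time of two trajectories at distance $d$. Given $x,x'\in\T^n$, let $W_l$ be the measure on $\Z^2$ whose mass at $(s,t)$ is
\[
B_l^{-1/3}+\ell(|x_s-x'_t|)\,\mathbf 1_{\{|x_s-x'_t|<1/B_l\}}.
\]

\begin{lem}\label{lem:count}
If $|I|,|J|\leq L$ and $|x_s-x'_t|\geq\frac14c_0L^{-7/20}$ on $I\times J$, then $W_l(I\times J)\leq CL^2B_l^{-1/3}$.
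\end{lem}

\begin{proof}
First, $\ell(d)\leq d^{-5/2}$ for $d<1/M_0$. This is clear if $i=i(d)=0$. Otherwise $i\geq4$, and then $d^{-5/2}\geq B_0^{5/2}T_{i-4}^{5/4}$ while $\ell(d)\leq T_{i-4}M_i^5$. The required inequality $M_i^{20}\leq B_0^{10}T_{i-4}$ follows from (\ref{eq:scales}), by treating $i<50$ and $i\geq50$ separately.

Now fix $s$ and $\delta\geq\frac14c_0L^{-7/20}$. By (\ref{eq:dioph}), the number of $t\in J$ with $|x_s-x'_t|\leq\delta$ is at most $1+CL\delta^{20/7}\leq C'L\delta^{20/7}$. It remains to sum over dyadic $\delta\leq2/B_l$ and to note that $\frac{20}7-\frac52>\frac13$.
\end{proof}

Let us bisect an interval $I$ repeatedly. The set $\{(s,t)\in I^2:s\neq t\}$ is the disjoint union of the rectangles $I'\times I''$ and $I''\times I'$, where $I',I''$ are the two halves of an interval arising in this process. We call them the \emph{bisection rectangles}. Put $\rho_j=\frac14c_0T_{j+4}^{-7/20}$. If $|x-x'|\leq\rho_j$ and $|I|\leq T_{j+4}$, then Lemma~\ref{lem:count} applies to each of these rectangles $Q$ with $L=|I'|+|I''|$. Hence
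\begin{equation}\label{eq:bisect}
\sum_QW_l(Q)^{1/2}\lesssim|I|\,B_l^{-1/6}.
\end{equation}

\subsection{The induction hypothesis}

Let $\Pi_i$ be the projector onto the span of $e_1,\dots,e_{N_i}$, and set
\[
\ff_i=\{X:\ (1-\Pi_i)X(1-\Pi_i)=0,\ \tr X=0\}.
\]
This space is invariant under conjugation by the propagators of system $i+1$. A \emph{test} is a triple $(F,u,\lambda)$ of one of the following two kinds.
\begin{itemize}
\item $F=E_{mm'}$ with $m\neq m'$, or $F=E_{mm}-E_{11}$ with $m\geq2$; the numbers $u\in[0,1]$ and $\lambda\in\R$ are arbitrary.
\item $F=\varphi_v:=B_0^{-1}(\partial_vA)A^{-1}$, where $A(x)$ is the propagator $U_1(x)$ of system $1$ and $v\in\R^n$ is a unit vector; here $u=1$ and $\lambda=0$.
\end{itemize}
The \emph{order} of a test is the least $i$ such that $F$ has values in $\ff_i$. The \emph{star operators} $E_{m1}$ and $E_{1m}$, $m\neq1$, have order $0$. So has $\varphi_v$, which involves only the levels $m\leq N_0$ and satisfies $\|\varphi_v\|\leq1$ on the event (\ref{eq:E}). To a test we associate the sums
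\[
S_I(x)=\sum_{s\in I}e^{\ii\lambda s}\,U_{s+u}(x)^{-1}F(x_s)U_{s+u}(x).
\]
A \emph{star sequence} is a sequence $X_s(x)=e^{\ii\lambda s}U_s(x)^{-1}XU_s(x)$ with $X$ a star operator and $\lambda\in\R$.

Put $\Lambda_j=2(q_0\cdots q_{j-1})^{C_1}$. The constant $C_1$ will be fixed in Proposition~\ref{prop:step}, and the exponents hidden in $\lesssim$ do not depend on it. By (\ref{eq:scales}), $\Lambda_j=\mu_j^{o(1)}$.

\begin{define}
System $j$ is \emph{good} if its propagator satisfies the following bounds for all $x,x'$, all $I,J$ of length at most $T_j$ and all star sequences $X_s,X'_s$.
\begin{itemize}
\item[(a)] $\|S_I(x)\|^2\leq\Lambda_jT_i|I|$ for every $i$ and every test of order $i$.
\item[(b)] $\big\|\sum_{s\in I}X_s(x)\otimes X'_s(x')\big\|^2\leq\Lambda_j\,\ell(|x-x'|)\,|I|$ whenever $|x-x'|\leq\rho_j$.
\item[(c)] For all $l\geq j$ and $|p|\leq1/(2B_l)$,
\[
\Big\|\sum_{s\in I,\,t\in J}\gamma_l(x_s-x'_t+p)\,X_s(x)\otimes X'_t(x')\Big\|^2\leq\Lambda_jW_l(I\times J).
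\]
\end{itemize}
\end{define}

Since $T_0=1$, system $0$ is good on the event (\ref{eq:E}). A change of the origin of time multiplies these sums by unitary maps. A level which is not coupled in a given system behaves like $e_0$ after a shift of $\lambda$, so at each stage only $\lesssim1$ operators $E_{mm'}$ have to be considered.

\subsection{Regular blocks}

Suppose that system $j$ is good. We fix the fields $G_{i,m}$ with $i<j$, subject to (\ref{eq:E}), and denote by $U$ the propagator of system $j$. We now add $V_j,\dots,V_{k-1}$, where $j<k\leq k(j)$, along two segments $(x_s)_{s\in I}$ and $(x'_t)_{t\in J}$ which start at time $0$ and have length at most $T_{j+4}$. The resulting propagator is denoted by $\tU$. The segments are called \emph{close} if $I=J$ and $|x-x'|\leq\rho_j$; the case $x=x'$ is allowed. They are called \emph{distant} if $|x_s-x'_t|\geq\rho_j$ on $I\times J$.

In the \emph{true model} the added fields are those of (\ref{eq:V}). In the \emph{white model} every cell receives its own independent copy of the added fields, except that simultaneous cells of two close segments share a copy. The \emph{intermediate models} use $\sqrt\beta\,G^{\rm true}+\sqrt{1-\beta}\,G^{\rm white}$, $0\leq\beta\leq1$, with independent summands.

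A \emph{block} is a piece of a segment of length at most $T_j$. We always cut a segment into blocks of length $T_j$, the last one being possibly shorter. Counting time from the beginning of a block, write $\tU_t=U_tZ_t$. The block is \emph{regular} if, for all real times $t,t'$ in it,
\[
\|Z_t-Z_{t'}\|^2\leq(|t-t'|+1)/T_j .
\]
On a regular block the increments of $s\mapsto\Ad Z_{s+u}^{-1}$ are controlled by a measure of bounded mass. Lemma~\ref{lem:iter}, applied once in each index, therefore gives the following rule.
\begin{equation}\label{eq:rule}
\parbox{0.84\textwidth}{If the array summed in (a), (b) or (c) is controlled by $W$, then on regular blocks the same array formed with $\tU$ is controlled by $q^CW$.}
\end{equation}
In (c) one may here also move the times $s,t$ to fixed positions in a layer $l\geq j$. Indeed, system $j$ evolves freely from the beginning of a cell to the end of such a layer, and this only multiplies a star operator by a phase.

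\begin{lem}\label{lem:regular}
In each of the models, a given block is regular with probability at least $1-\exp(-q^{3/2})$.
\end{lem}

\begin{proof}
Put $A_s=Z_{s+1}Z_s^{-1}$. Outside an event of probability $e^{-cq^2}$, the field of index $l$ is bounded by $Cq_l$ on the block, for all $l\geq j$. Then $Z_t$ varies by $O(\eps q^2)$ in a cell, and $A_s-1$ equals the first term of its Dyson series up to $O(\eps^2q^4)$.

The sum of the first terms over an interval $I'$ is a centered Gaussian matrix. Consider the contribution of one field $G_{l,m}$ to its variance. The terms with $s=t$ give $O(\eps_l^2|I'|)$. By (c) and (\ref{eq:bisect}), those with $s\neq t$ give $\lesssim\eps_l^2\Lambda^{1/2}B_l^{-1/6}|I'|$, which is smaller. The total variance is thus $O(\eps^2q|I'|)$. By the Gaussian tail bound, with the required probability,
\[
\Big\|\sum_{s\in I'}(A_s-1)\Big\|\leq C\eps q^2|I'|^{1/2}\qquad\text{for all }I'.
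\]
Since $\eps q^2=q^{-2}T_j^{-1/2}$, Lemma~\ref{lem:prod} applies and gives regularity with a factor $Cq^{-4}$ to spare.
\end{proof}

\begin{rem*}
We shall pass from fixed parameters to all parameters in the following way. On the event (\ref{eq:E}), the quantities considered at stage $j$ are Lipschitz functions of $x,x',u,\lambda,p,v$ with constant $e^{O(\tau_j)}$. The discrete parameters take $e^{O(\tau_j)}$ values. The bounds to be proved are deterministic, they are at least $e^{-C\tau_j}$, and they are trivial when they exceed $e^{C\tau_j}$. Choose a fine net in each dyadic level set of the bound. Since $\tau_j=q^{o(1)}$, an estimate which fails with probability $O(e^{-q})$ for fixed parameters holds for all parameters, up to a constant factor, outside a subset of (\ref{eq:E}) of probability $e^{-q/2}$. We then say that it holds \emph{with high probability}.
\end{rem*}

In particular, with high probability all blocks are regular in the true model with $k=k(j)$. Lemma~\ref{lem:iter} then compares the sums of systems $\infty$ and $j$. For all $x$, all $|I|\leq T_j$ and all tests of order $i$ involving only levels $m\leq N_j$,
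\begin{equation}\label{eq:transfer}
\Big|\,\|S_I^{(\infty)}(x)\|-\|S_I^{(j)}(x)\|\,\Big|\lesssim(|I|/T_j)^{1/2}\,(\Lambda_jT_i|I|)^{1/2}.
\end{equation}

\section{Comparison with white noise}

Throughout this section system $j$ is good. The next proposition is the central step of the proof.

\begin{prop}\label{prop:compare}
Consider two close or two distant segments. Let $F_{st}$ be fixed tensors, $u\in[0,1]$, and
\[
Y=\sum_{s\in I,\,t\in J}y_{st},\qquad
y_{st}=\big(\Ad\tU_{s+u}(x)^{-1}\otimes\Ad\tU_{t+u}(x')^{-1}\big)F_{st}.
\]
Suppose that, with $U$ in place of $\tU$, this array is controlled on every pair of blocks by a measure of mass at most $b^2$. Let $g$ be a real $1$-Lipschitz function and $a\in\R$. If the event $g(Y)>a$ has probability at most $e^{-q}$ in the white model, then the event $g(Y)>a+b$ has probability at most $5e^{-q}$ in the true model.
\end{prop}

Sums along one segment are included, by taking $J=\{0\}$ and $F_{s0}=F_s\otimes E_{00}$ and extending by zero. At stage $0$ the two models have the same law, because the range of each $\gamma_l$ is much smaller than $\rho_0$. At that stage the conclusion therefore holds also for the tests $\varphi_v$, which depend on the added fields.

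\begin{proof}
Choose a smooth function $\psi$ with values in $[0,1]$, equal to $0$ where $g\leq a$ and to $1$ where $g\geq a+b$, whose first and second derivatives are $\lesssim b^{-1}$ and $\lesssim b^{-2}$. Put $\Phi=e^{q\psi(Y)}$. In the white model $\E\Phi\leq2$.

By Gaussian integration by parts, $\frac{\dd}{\dd\beta}\E\Phi$ is one half of the expected second variation of $\Phi$, contracted with the difference of the two covariances. This difference vanishes unless both variations concern the same field $G_{l,m}$ in two cells which do not share a copy, and then it is given by $\gamma_l$. The variation of $\tU_{t''}$ with respect to the real or imaginary part of $G_{l,m}$ at time $t$ is
\[
\mathbf 1_{\{t''>t\}}\tU_{t''}\xi_t,\qquad \xi_t=-\ii\omega_\nu^{-1}\eps_l\chi_l(t)\,\tU_t^{-1}X\tU_t,
\]
where $X$ is a Hermitian combination of $E_{m1}$ and $E_{1m}$. Two variations at times $t<t'$ on the same segment give $\mathbf 1_{\{t''>t'\}}\tU_{t''}\xi_{t'}\xi_t$.

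Fix $l$ and $X$, the starting points $x^1,x^2\in\{x,x'\}$ of the segments on which the variations act, and their positions $u_1,u_2$ in the layer. The remaining sum over the cells $s_1,s_2$ involves the array
\[
z_{s_1s_2}=\gamma_l\big(x^1_{s_1}-x^2_{s_2}+(u_1-u_2)\alpha\big)\,
\big(\Ad\tU_{s_1+u_1}(x^1)^{-1}X\big)\otimes\big(\Ad\tU_{s_2+u_2}(x^2)^{-1}X\big).
\]
The range of summation is the union of the bisection rectangles, or a single rectangle if the variations act on two distant segments. On each rectangle $Q$ the sum consists of a bounded number of terms of two types:
\begin{itemize}
\item a linear functional of norm $\lesssim\Phi b^{-1}$ applied to $\sum z\otimes y$;
\item a linear functional of norm $\lesssim\Phi b^{-2}$ applied to $\sum z\otimes y\otimes y$.
\end{itemize}
In these sums one index of $y$, or of $y\otimes y$, is required to come after $s_1$, and one to come after $s_2$. If it is the same index, only the later of the two conditions remains, and it is the same condition on the whole of $Q$. Thus every term is an iterated sum as in Lemma~\ref{lem:iter}.

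Suppose that all blocks are regular. There are at most $M^{8.1}$ pairs of blocks. By (\ref{eq:rule}), whose proof applies to $y$ as well, and by the Schwarz inequality, $y$ is controlled on $I\times J$ by a measure of mass at most $M^{18}b^2$. In the same way, by (c), $z$ is controlled on $Q$ by $M^9W_l$. By (\ref{eq:bisect}), or by Lemma~\ref{lem:count} for distant segments,
\[
\sum_QW_l(Q)^{1/2}\lesssim T_{j+4}B_l^{-1/6}\leq T_jM^{4.1}M^{-33}.
\]
We integrate over $u_1,u_2$ and sum over $l$ and $X$, using $\sum_{l\geq j}\eps_l^2N_l\lesssim1/T_j$. The contracted second variation is then $\lesssim M^{18+4.5+4.1-33}\,\Phi$, which is less than $M^{-5}\Phi$.

If some block is not regular we use the trivial bound $e^{q+O(\tau_j)}$. By Lemma~\ref{lem:regular} this event contributes less than $M^{-5}$ to the expectation. Hence $|\frac{\dd}{\dd\beta}\E\Phi|\leq2M^{-5}\E\Phi$, and $\E\Phi\leq5$ in the true model. Markov's inequality concludes the proof.
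\end{proof}

To use the proposition we need to know that the white model is mixing. For two close segments this depends on how far their evolutions have separated. With the propagator of system $j$, set
\[
D_s=U_s(x)^{-1}U_s(x'),\qquad
\Delta_j(x,x')=T_j^{-2}\sum_{0\leq s,t<T_j}\|\Ad D_s-\Ad D_t\|^2,
\]
where $\Ad D_s$ acts on the traceless $N\times N$ matrices.

\begin{lem}\label{lem:mix}
Consider the white model with $k=j+1$ on two close segments. Let $P=\Ad\tU_{T_j}(x)^{-1}$ and $P'=\Ad\tU_{T_j}(x')^{-1}$ act on $\ff_j$. Then
\begin{itemize}
\item[(i)] $\|\E P\|\leq1-q^{-C}$;
\item[(ii)] $\|\E\,P\otimes P'\|\leq1-q^{-C}\Delta_j(x,x')+\mu^{-40}$ if $j\geq1$;
\item[(iii)] $\|\E\,P\otimes P'\|\leq1-\mu^{-11}$ if $j=0$ and $|x-x'|\geq d_0$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to keep the levels $0,\dots,N$. Then $\ff_j$ is the sum of the adjoint, the fundamental and the conjugate fundamental representations of $SU(N)$, which are inequivalent since $N\geq3$. Let $\Gamma=\sum_{m=2}^N(g_mE_{m1}+\bar g_mE_{1m})$ with independent standard complex Gaussians $g_m$. If $\pi$ is the representation on $\ff_j$ or on $\ff_j\otimes\ff_j$, then
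\begin{equation}\label{eq:gap}
\E\|\dd\pi(\ii\Gamma)w\|^2\geq cN^{-1}\dist(w,\text{invariant vectors})^2 .
\end{equation}
Indeed, each $E_{mm'}$ with $m\neq m'$, and each $E_{mm}-E_{11}$, is a star operator or a commutator of two. Hence the Casimir form is at most $CN$ times the left-hand side, and it is bounded below on non-trivial irreducible representations.

Let $\Theta$ be the propagator across the $j$th layer of one cell, in the interaction picture with respect to $H_0$. Across the layer the covariances and the phases $e^{\ii(h_m-h_1)u/\omega_\nu}$ vary by $O(1/B_j)$. The odd terms of the Dyson series have mean zero. Therefore
\[
\E\Ad\Theta^{-1}=1-\eps^2\DD+O(\eps^2q^C/B_j+\eps^4N^2),\qquad
\DD=\tfrac12\omega_\nu^{-2}\,\E(\operatorname{ad}\Gamma)^2 .
\]
By (\ref{eq:gap}) this operator has norm at most $1-c\eps^2/N$ on $\ff_j$. Multiplying over the $T_j$ cells gives (i).

For two close segments the same expansion holds, with $\operatorname{ad}\Gamma$ replaced by $\operatorname{ad}\Gamma\otimes1+1\otimes\operatorname{ad}\Gamma'$. Here $\Gamma'$ is a copy of $\Gamma$, with correlation $\kappa=\gamma_j(x-x')\in[0,1]$. The resulting operator $\DD$ is at least one half of its value for $\kappa=1$, so (\ref{eq:gap}) applies to it. Let $\DD_s$ be its conjugate by $\Ad U_s(x)^{-1}\otimes\Ad U_s(x')^{-1}$. For $j\geq1$ we have $\eps^2\leq\mu^{-99}$. Thus $\E\,P\otimes P'$ equals $\prod_s(1-\eps^2\DD_s)$, up to a unitary factor and an error $\mu^{-40}$.

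We have $\sum_s\eps^2\|\DD_s\|\leq\frac12$. Let $w$ be a unit vector, let $w_s$ be its image under the factors which act before the $s$th one, and put $\sigma=\sum_s\eps^2\langle w_s,\DD_sw_s\rangle$. The product lowers the squared norm by at least $\sigma$. Also $\|w_s-w\|^2\leq\sigma/2$, which gives $\sum_s\eps^2\langle w,\DD_sw\rangle\leq3\sigma$.

The invariant vectors of $\ff_j\otimes\ff_j$ form one line in each of the three summands $\pi\otimes\bar\pi\cong\operatorname{End}\pi$. After the conjugation this line is spanned by $\pi(D_s)$. The angle between the lines of $\pi(D_s)$ and $\pi(D_t)$ is $\gtrsim\|\Ad D_s-\Ad D_t\|$; in the adjoint case one uses that $\Ad(D_t^{-1}D_s)$ has the eigenvalue $1$. By (\ref{eq:gap}) and the triangle inequality for angles,
\[
\langle w,\DD_sw\rangle+\langle w,\DD_tw\rangle\gtrsim\|\Ad D_s-\Ad D_t\|^2 .
\]
Averaging over $s$ and $t$ gives $\sigma\gtrsim\Delta_j(x,x')$, which proves (ii).

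For $j=0$ there is only one cell. Up to errors $O(q^C/B_0)$, the two layer propagators are $e^{-\ii\eps\Gamma/\omega_\nu}$ and $e^{-\ii\eps\Gamma'/\omega_\nu}$. Since $1-\kappa^2\geq c\mu^{-10}$, we can write $\Gamma'=\Gamma_0+\delta\Gamma_1$, where $\delta=c'\mu^{-5}$ and $\Gamma_1$ is a copy of $\Gamma$ independent of $(\Gamma,\Gamma_0)$. We condition on $(\Gamma,\Gamma_0)$. With probability at least $\frac12$ we have $\|\Gamma_0\|\leq CN^{1/2}$, and then the differential of the exponential map at $-\ii\eps\Gamma_0/\omega_\nu$ is $1+O(\eps N^{1/2})$. Expand to first order in $\delta$ and use (\ref{eq:gap}) together with $\eps N\ll N^{-1/2}$. This shows that $P'w$ has conditional variance $\gtrsim\delta^2$ for every unit vector $w\in\ff_j$. The conditional expectation of $P'$ thus has norm at most $1-q^{-C}\delta^2$, and (iii) follows.
\end{proof}

\section{The induction step}

For $j\geq4$ we shall need the separation property
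\begin{equation}\label{eq:sep}
\Delta_j(x,x')\geq\mu_j^{-3}\qquad\text{whenever }d_j\leq|x-x'|<d_{j-1}.
\end{equation}
It will be proved in the next section. For $j\leq3$ nothing is required.

\begin{prop}\label{prop:step}
If $C_1$ is large enough, the following holds for all $j$. If system $j$ is good and satisfies (\ref{eq:sep}), then system $j+1$ is good with high probability.
\end{prop}

\begin{proof}
Take $k=j+1$ and $|I|,|J|\leq T_{j+1}$. We prove (a), (b) and (c) with $q^C\Lambda_j$ in place of $\Lambda_{j+1}$, which determines $C_1$. In each case we obtain the bound in the white model, with failure probability at most $e^{-q}$. Proposition~\ref{prop:compare}, with $g$ the norm, carries it to the true model; the additional term $b$ never exceeds the bound to be proved. The net argument then makes it uniform. In the white model we replace the contribution of a block which is not regular by zero, which is permitted by Lemma~\ref{lem:regular}.

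(a) For a test of order $i>j$ the bound is trivial, since $|I|\leq T_i$. For $i\leq j$ the sum has the form $\sum_rP_1\cdots P_{r-1}\zeta_r$ in $\ff_j$. Here $\zeta_r$ is the sum over the $r$th block $I_r$, with time counted from its beginning, and the pairs $(P_r,\zeta_r)$ are independent. By (\ref{eq:rule}), $\|\zeta_r\|^2\lesssim\Lambda T_i|I_r|$. Lemma~\ref{lem:mix}(i) and Lemma~\ref{lem:mart} give the claim.

(b) We prove the bound for all $d=|x-x'|\leq\rho_j$. The sum has the same form as before, with $P_r\otimes P'_r$ in place of $P_r$. There are three cases.

If $i(d)>j$ or $d=0$, then $\ell(d)\geq T_{j+1}$ and the bound is trivial.

If $i(d)=j$, then $\|\E\,P\otimes P'\|\leq1-\mu^{-11}$ by Lemma~\ref{lem:mix} and (\ref{eq:sep}). We use the trivial control of the array on a block, namely $T_j$ times the counting measure. By Lemma~\ref{lem:mart} the squared norm is $\lesssim\mu^{22}T_j|I|$, which is less than $\ell(d)|I|$.

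If $i(d)<j$, then $\ell(d)\leq T_j\mu^{-49}$. Apply (b) for system $j$ with $X=E_{21}$, $X'=E_{12}$ and no phases. It shows that the mean of $X_s(x)\otimes X'_s(x')$ over $0\leq s<T_j$ has norm at most $\mu^{-20}$. On the other hand $X'_s(x')=D_s^{-1}X_s(x)^*D_s$, and so
\[
\big|\tr\big(X_s(x)D_tX'_s(x')D_t^{-1}\big)-1\big|\leq\|\Ad D_s-\Ad D_t\| .
\]
Averaging over $s$ and $t$ gives $\Delta_j(x,x')\geq\frac14$. Hence $\|\E\,P\otimes P'\|\leq1-q^{-C}$, and we conclude as in (a), using (b) and (\ref{eq:rule}) on the blocks.

(c) Suppose first that the segments are distant. The sum vanishes if $B_l\geq1/\rho_j$, so only $O(\tau_j)$ values of $l$ matter. In the white model the sum equals
\[
\sum_{r,r'}\big(P_1\cdots P_{r-1}\otimes P'_1\cdots P'_{r'-1}\big)\zeta_{rr'},\qquad
\|\zeta_{rr'}\|^2\lesssim\Lambda W_l(I_r\times J_{r'}).
\]
All blocks are independent, and $\zeta_{rr'}$ depends only on the blocks $I_r$ and $J_{r'}$. Conditionally on the first segment, Lemma~\ref{lem:mart} bounds the squared norm of each sum over $r'$ by $q^C\Lambda W_l(I_r\times J)$. Replace this sum by zero when the bound fails. Conditionally on the second segment, the same lemma then applies to the sum over $r$. This proves (c) for all distant pairs.

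The remaining case follows deterministically. If $|x_s-x'_t|<\rho_j$ for some $(s,t)\in I\times J$, we shift the time on the second segment so that $|x-x'|<\rho_j$. By (\ref{eq:dioph}), every sub-rectangle of $I\times J$ which avoids the diagonal is then distant. Put $O=I\cap J$. The rectangle $I\times J$ is the union of the diagonal of $O^2$, the bisection rectangles of $O$, and at most four further distant rectangles. The diagonal contributes only if $|x-x'|<1/B_l$, and it is covered by (b). By (\ref{eq:bisect}), the bisection rectangles together contribute a norm
\[
\lesssim\Lambda^{1/2}|O|B_l^{-1/6}\leq\Lambda^{1/2}W_l(O^2)^{1/2}.
\]
This completes the proof.
\end{proof}

\section{Mean squares and separation of trajectories}

The uniform bounds lose a factor $q^C$ at each stage. We now show that mean squares lose nothing. For a test, and for powers of two $L\leq T$, define with the propagator of system $\infty$
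\[
\MM_L(x;T)=\frac1T\sum_{0\leq r<T/L}\big\|S_{[rL,(r+1)L)}(x)\big\|^2 .
\]
The intervals in this sum are called $L$-windows. Put $L_j=T_j\mu_j^5$.

\begin{lem}\label{lem:mean}
Suppose that system $j$ is good. Then, with high probability,
\begin{equation}\label{eq:mean}
|\MM_L(x;T)-\MM_{L_j}(x;T)|\leq T_i/\mu_j
\end{equation}
for all $x$, all $L\in[L_j,L_{j+1}]$, all $T\geq T_{j+4}$ and all tests of order $i$ involving only levels $m\leq N_j$.
\end{lem}

\begin{proof}
Since $x$ is arbitrary, it suffices to take $T=T_{j+4}$, and we may work with system $k=k(j)$. Put $b^2=\Lambda T_iT_j$. The quantity $T(\MM_L-\MM_{L_j})$ is the sum of the scalar products between blocks which lie in the same $L$-window but in different $L_j$-windows. It is a linear functional, of norm $\lesssim1$, of a sum $Y$ as in Proposition~\ref{prop:compare}, with $x=x'$. The error in that proposition is $\lesssim b^2$, which is negligible after division by $T$. So it is enough to prove (\ref{eq:mean}), with $\mu^{-2}$ in place of $\mu^{-1}$, in the white model.

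Define $P_r$ and $\zeta_r$ as in the preceding proof, now on the space of all matrices. For $r<r'$, the expected scalar product of the two blocks is
\begin{equation}\label{eq:corr}
\big\langle\E P_r^{-1}\zeta_r,\ (\E P_{r+1})\cdots(\E P_{r'-1})\,\E\zeta_{r'}\big\rangle .
\end{equation}
The terms $V_{j+1},V_{j+2},\dots$ do not preserve $\ff_j$, and we have to estimate their effect. In the interaction picture of a block,
\[
\E\zeta_r=\sum_s\Phi_0\cdots\Phi_{s-1}\,\hat y_s,\qquad \Phi_s=\E\Ad(Z_{s+1}Z_s^{-1})^{-1}.
\]
Here $\hat y_s$ is the $s$th term of the sum for system $j$, conjugated by $Z_{s+u}Z_s^{-1}$ and averaged over the fields of the cell $s$. The fields are centered and independent. Hence $\|\Phi_s-1\|\lesssim1/T_j$, and the partial sums of $\hat y_s$ are $\lesssim b$ by (a). For the same reason, removing $V_{j+1},V_{j+2},\dots$ changes $\Phi_s$ and $\hat y_s$ by $\lesssim\eps_{j+1}^2\leq1/(MT_j)$. It thus changes the sequence $\Phi_0\cdots\Phi_{s-1}$ by $\lesssim1/M$, both uniformly and in total variation. Summation by parts shows that $\E\zeta_r$ has norm $\lesssim b$ and changes by $\lesssim b/M$. The same argument applies to $\E P_r^{-1}\zeta_r$. Both vectors therefore have a component $\lesssim b/M$ orthogonal to $\ff_j$.

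Likewise, the contraction $\E P_r$ is within $q^C/M$ of an operator which preserves $\ff_j$ and $\ff_j^\perp$ and obeys Lemma~\ref{lem:mix}(i). Let $ba_t$ and $ba'_t$ be the norms of the components of $\E\zeta_{r'}$ in $\ff_j$ and $\ff_j^\perp$ after $t$ of these contractions have acted. With some $\sigma\gtrsim1$ and $\delta\lesssim1/M$ we have
\[
a_{t+1}\leq(1-\sigma)a_t+\delta a'_t,\qquad a'_{t+1}\leq a'_t+\delta a_t,\qquad a_0\lesssim1,\quad a'_0\leq\delta .
\]
In the range $t\leq M^{3/2}$ it follows that $\sum a_t\lesssim1+\delta M^{3/2}\max a'_t$ and $\max a'_t\leq\delta+\delta\sum a_t$. Thus $a'_t\lesssim1/M$ and $a_t\lesssim(1-\sigma)^t+M^{-2}$. Consequently (\ref{eq:corr}) is $\lesssim b^2\big((1-\sigma)^{r'-r-1}+M^{-2}\big)$.

Let $\Xi$ be the contribution of one $L$-window. It contains $L/T_j\leq\mu^{106}$ blocks, and only pairs separated by an end point of an $L_j$-window count. Hence
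\[
|\E\Xi|\lesssim b^2\big(L/L_j+(L/T_j)^2M^{-2}\big),\qquad\text{so that}\quad|\E\Xi|\leq T_iL\mu^{-4}.
\]
If all its blocks are regular then $|\Xi|\leq T_iL\mu^{107}$, and truncating $\Xi$ at this level changes its mean negligibly. There are at least $\mu^{290}$ windows, and they are independent. Hoeffding's inequality concludes the proof.
\end{proof}

\begin{lem}\label{lem:start}
With high probability at stage $0$, the tests $\varphi_v$ satisfy $\MM_{L_0}(x;T_4)\geq c\eps_0^2$ for all $x$ and $v$.
\end{lem}

\begin{proof}
In the layer $0$ of the cell $s$, freeze the phases and the fields $G_{0,m}$ at the point $x_s+\alpha/2$ where the trajectory enters the layer. On the event (\ref{eq:E}) this changes the layer propagator and $\varphi_v$ by $O(q^C/B_0)$, which is negligible over $T_4$ cells. Condition on the values $G_{0,m}(x_s+\alpha/2)$ and on all fields of positive index. The points $x_s$ are further apart than the range of $\gamma_0$, and $\nabla\gamma(0)=0$. Hence the derivatives $B_0^{-1}\partial_vG_{0,m}(x_s+\alpha/2)$ remain independent centered Gaussians of variance at least $c$. The propagators are now fixed, and $\varphi_v(x_s)$ is real-linear in these derivatives, the differential of the exponential map being close to the identity. The sums over the $L_0$-windows are thus independent centered Gaussian vectors with $\E\|S\|^2\geq c\eps_0^2L_0$. Each satisfies $\|S\|^2\geq c'\eps_0^2L_0$ with probability at least $c'$, and there are $T_4/L_0\geq M_0$ of them. Hoeffding's inequality and the net argument give the claim.
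\end{proof}

\begin{lem}\label{lem:sep}
Let $j\geq4$. Assume (\ref{eq:E}) and the conclusion of Lemma~\ref{lem:start}. Assume also that at all stages up to $j$ the system is good and (\ref{eq:transfer}) and (\ref{eq:mean}) hold. Then (\ref{eq:sep}) holds.
\end{lem}

\begin{proof}
Write $x'=x+dv$ with $|v|=1$, and put $\delta=B_0d$. Choose a power of two $L$ with $\frac12\mu^{-2}<\delta^2L\leq\mu^{-2}$. The inequalities $d_j\leq d<d_{j-1}$ imply that $L_0\leq L\leq T_{j-3}$.

Let $A_s=D_{s+1}D_s^{-1}$. By (\ref{eq:B0}) and (\ref{eq:E}), the second derivatives of $U_1(x)$ are $\lesssim B_0^2$. The formulas of Taylor and Duhamel give
\[
\sum_{s\in I}(A_s-1)=\delta\,(S_I+S'_I)+O(q^C\delta^2|I|).
\]
Here $S_I$ is the sum of the test $\varphi_v$ for system $j$. The term $S'_I$ is the integral, over the cells of $I$, of $-\ii(\omega_\nu B_0)^{-1}U_t^{-1}\sum_{1\leq i<j}(\partial_vV_i)U_t$. Expand $G_{i,m}$ in a Fourier series. The $i$th part of $S'_I$ becomes a superposition of sums of star tests with levels $m\leq N_i$, of total weight $w_i\leq C\eps_iq_i^2B_i^{n+2}/B_0$. By (\ref{eq:B0}), $\sum_iw_iM_i\leq1/M_0$. Using (a) and Lemma~\ref{lem:prod} we obtain
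\begin{equation}\label{eq:linear}
D_{s+L}D_s^{-1}=1+\delta\big(S_{[s,s+L)}+S'_{[s,s+L)}\big)+O(q^C\Lambda\mu^{-2}).
\end{equation}

We estimate the linear term in mean square, first for system $\infty$. Since $L<L_{j-3}$, we may apply (\ref{eq:mean}) with $T=T_j$ at all the stages needed to reach $L$. We have $\sum_i1/\mu_i\leq\mu_0^{-1/2}\ll\eps_0^2$. Lemma~\ref{lem:start} therefore gives $\MM_L(x;T_j)\geq c\eps_0^2$ for $\varphi_v$.

Next consider a star test with levels $m\leq N_i$. By (a) and (\ref{eq:transfer}) at stage $i$, its mean squares for windows of length at most $L_i$ are at most $M_i$. By (\ref{eq:mean}) at the following stages, $\MM_L(x;T_j)\leq M_i+1$ in all cases.

By (\ref{eq:transfer}) at stage $j$, the return to system $j$ changes the norm of each of these window sums by at most $\mu^{-1}L^{1/2}$. The estimates hold for all $x$, hence for all positions of the windows. By Minkowski's inequality, the root mean square of $\|S_{[s,s+L)}+S'_{[s,s+L)}\|$ over $0\leq s<T_j$ is at least $c\eps_0L^{1/2}$.

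These matrices are traceless, and $\eps_0\gtrsim1$. By (\ref{eq:linear}), the mean of $\|\Ad D_{s+L}-\Ad D_s\|^2$ is thus $\gtrsim\mu^{-2}$. The terms with $s+L\geq T_j$ contribute at most $4L/T_j$. By the triangle inequality, the others contribute at most $4\Delta_j(x,x')$. This proves (\ref{eq:sep}).
\end{proof}

\section{Absolutely continuous spectrum and growth of energy}

We can now close the induction. Let $Q_R$ be the projector onto the span of $e_1,\dots,e_R$.

\begin{thm}\label{thm:main}
Let $H_0$ be a self-adjoint operator with an orthonormal basis of eigenvectors $e_1,e_2,\dots$ and eigenvalues $h_1,h_2,\dots$. Let $\nu\geq4$ and $\delta>0$. Then there exist
\begin{itemize}
\item a function $f:\T^\nu\to\HH$ such that $H_0^rf$ is of class $C^\infty$ for every $r=0,1,2,\dots$,
\item a measurable set $\Omega_\infty\subset(0,1)^\nu$ of measure at least $1-\delta$,
\item an integer-valued function $R(t)$ tending to infinity,
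\end{itemize}
such that the following holds for $V(\theta)=|f(\theta)\rangle\langle e_1|+|e_1\rangle\langle f(\theta)|$ and every $\omega\in\Omega_\infty$.
\begin{itemize}
\item[(i)] The quasi-energy operator $K=-\ii\omega\cdot\partial_\theta+H_0+V(\theta)$ has purely absolutely continuous spectrum.
\item[(ii)] In the operator norm,
\[
\lim_{t\to\infty}\ \sup_{\theta\in\T^\nu}\Big\|\frac1t\int_0^tU(s;\theta)^{-1}Q_{R(t)}U(s;\theta)\,\dd s\Big\|=0 .
\]
\end{itemize}
If $|h_m|$ is bounded by a power of $m$, and a function $R_0(t)=t^{o(1)}$ is given, then one can also achieve $R(t)\geq R_0(t)$ for all large $t$.
\end{thm}

\begin{proof}
Choose $c_0$ so that $\Omega(c_0)$ has measure at least $1-\delta/2$, and fix $\omega\in\Omega(c_0)$. We start from (\ref{eq:E}) and Lemma~\ref{lem:start}; system $0$ is then good. If system $j$ is good, then (\ref{eq:transfer}) and (\ref{eq:mean}) hold at stage $j$ with high probability. If nothing has failed so far, Lemma~\ref{lem:sep} gives (\ref{eq:sep}). This is a property of system $j$ alone, so Proposition~\ref{prop:step} bounds the probability that it holds while system $j+1$ is not good. Summing over the first failure, we find that all these statements hold at all stages with probability at least $1-C\sum_je^{-q_j/2}$.

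For large $\tau_0$ this probability exceeds $1-\delta/2$, uniformly in $\omega\in\Omega(c_0)$. The law of $V$ does not depend on $\omega$. By Fubini's theorem there is a smooth realization of $V$ for which the statements hold on a set $\Omega_\infty\subset\Omega(c_0)$ of measure at least $1-\delta$. We fix this realization and $\omega\in\Omega_\infty$.

(i) Regard $e_m$, $m\geq1$, as a constant function on $\T^n$, and take the test $(E_{m0},0,\lambda)$. Then
\[
\int_{\T^n}\MM_L(x;T)\,\dd x=\frac1L\Big\|\sum_{s=0}^{L-1}e^{\ii\lambda s}\,\mathcal U^se_m\Big\|^2 .
\]
This is the Fej\'er mean, at the point $e^{-\ii\lambda}$, of the spectral measure of $e_m$ for $\mathcal U$. The order of the test is fixed and $\sum_j1/\mu_j<\infty$. By (\ref{eq:mean}) the Fej\'er means with $L=L_j$ converge uniformly in $\lambda$. Hence the spectral measure has a continuous density. The spectral measure of $e^{2\pi\ii k\cdot x}e_m$, $k\in\Z^n$, is a rotation of it. These vectors form a basis of $L^2(\T^n,\HH)$, so $\mathcal U$ and $K$ are purely absolutely continuous.

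(ii) For $2\leq m\leq N_j$ the tests $(E_{mm}-E_{11},u,0)$ have order at most $j$. By (a) and (\ref{eq:transfer}) at stage $j+1$, their sums for system $\infty$ over intervals of length at most $T_{j+1}$ are bounded by $\mu_j^{-40}T_{j+1}$. We integrate over $u$ and add up such intervals. Let
\[
\overline E_m=\frac1t\int_0^tU(s;\theta)^{-1}E_{mm}U(s;\theta)\,\dd s .
\]
We obtain $\|\overline E_m-\overline E_1\|\leq C\mu_j^{-40}$ for all $\theta$ and all $t\geq T_{j+1}/c_0$. The operators $\overline E_m$ are non-negative and their sum is at most $1$. Hence $\overline E_m\leq2/N_j$ for all $m\leq N_j$. Set $R(t)=\lfloor N_j^{1/2}\rfloor$ for $T_{j+1}\leq c_0t<T_{j+2}$. The norm in (ii) is then at most $2N_j^{-1/2}$.

Finally, if $|h_m|$ is bounded by a power of $m$, then $N_j=q_j$ by (\ref{eq:scales}). For $t$ in the range just considered we have $\log t\leq C\tau_j$, with $C$ independent of $\eta$, and $\log R(t)\geq c\,\eta(\tau_j)^3\tau_j$. Thus $R\geq R_0$ for large $t$ provided that $\eta$ majorizes, for large $\tau$, a certain function $\eta_*$ with values in $(0,1]$ which tends to zero. The function $\eta(\tau)=\sup_{\tau'\geq1}\min\{1,(\tau'/\tau)^{1/10}\}\,\eta_*(\tau')$ is an admissible choice.
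\end{proof}

\begin{cor}\label{cor:energy}
Suppose in addition that $h_1\leq h_2\leq\dots\to\infty$. Let $\omega\in\Omega_\infty$, $\theta\in\T^\nu$, and $\psi_s=U(s;\theta)\psi$, where $\psi$ is any unit vector in the domain of $H_0$. Then
\[
\frac1t\int_0^t\langle\psi_s,H(s)\psi_s\rangle\,\dd s\geq(1-o(1))\,h_{R(t)}\longrightarrow\infty .
\]
If $h_m$ lies between two positive powers of $m$ for large $m$, then $V$ can be chosen so that this average eventually exceeds any prescribed function $t^{o(1)}$.
\end{cor}

\begin{proof}
We have $H_0\geq h_R(1-Q_R)+h_1Q_R$, and $V$ is bounded. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rems*}
All derivatives of $V$ have bounded multiple commutators with $H_0$. For the rotor, or for a particle in a box, the bound $O(t^\epsilon)$ of \cite{Nen} therefore applies. Corollary~\ref{cor:energy} shows that no single function $t^{o(1)}$ can replace it, even if a null set of frequencies is discarded for each $V$. For the same operators, Theorem~\ref{thm:main}(i) shows that the result of \cite{How} does not extend to four frequencies.

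In the definition of $N_j$ one may replace $|h_m|$ by any larger sequence. The coefficients of $f$ in the basis $e_m$ can thus be made to decay as fast as one wishes. In particular, a localized Anderson Hamiltonian can be delocalized by an exponentially localized perturbation, for a set of frequencies of nearly full measure. This should be compared with the stability under small perturbations proved in \cite{BW}.

The construction does not give an analytic perturbation or a multiplication operator, and it says nothing about $\nu=3$.
\end{rems*}

\section*{Appendix. Three summation lemmas}

We write $|W|$ for the total mass of a measure $W$.

\begin{alem}\label{lem:iter}
Let $z$ and $y$ be arrays on a box in $\Z^p$ with sides at most $2^h$, controlled by $W$ and $W'$. If $\mathcal B$ is a bilinear map of norm at most $1$, then
\[
\Big\|\sum_{s_1<t_1,\dots,s_p<t_p}\mathcal B(z_s,y_t)\Big\|\leq h^p\,(|W|\,|W'|)^{1/2}.
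\]
In particular, if the increments of a sequence of linear maps $Z_0,Z_1,\dots$ are controlled by $W$, then $\|\sum_t(Z_t-Z_0)y_t\|\leq h(|W|\,|W'|)^{1/2}$.
\end{alem}

\begin{proof}
In each coordinate, the set $\{s<t\}$ is the union of the products (left half)$\,\times\,$(right half) over the intervals of $h$ generations of bisection. Fix a generation in each coordinate. The corresponding part of the sum is at most $\sum W(Q)^{1/2}W'(Q')^{1/2}$, where the boxes $Q$ are mutually disjoint and so are the boxes $Q'$. Apply the Schwarz inequality.
\end{proof}

Conditions of the form $s\leq t$ are reduced to this case by shifting an index, and unrestricted indices are summed first.

\begin{alem}\label{lem:prod}
Let $A_s$, $s\in I$, be matrices such that $\|\sum_{s\in J}(A_s-1)\|\leq\delta|J|^{1/2}$ for all intervals $J\subset I$. Suppose that $\delta|I|^{1/2}\log_2(2|I|)\leq\frac14$. Then the ordered products $A_J$ satisfy
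\[
\Big\|A_J-1-\sum_{s\in J}(A_s-1)\Big\|\leq2\delta^2|J|\,\lceil\log_2|J|\rceil,\qquad \|A_J-1\|\leq2\delta|J|^{1/2}.
\]
\end{alem}

\begin{proof}
The first bound implies the second. Split $J$ into halves $J_1$ and $J_2$. The error for $J$ is the sum of the errors for the halves and of $(A_{J_2}-1)(A_{J_1}-1)$. By induction the last term has norm at most $2\delta^2|J|$.
\end{proof}

\begin{alem}\label{lem:mart}
Let $(P_r,\zeta_r)$, $1\leq r\leq k$, be independent pairs consisting of a unitary operator and a vector in a Hilbert space. Suppose that $\|\zeta_r\|\leq b_r$, and that $\|\E P_r\|\leq1-\sigma$ for $r<k$, where $0<\sigma\leq1$. Then for $t\geq1$, with probability at least $1-2e^{-t^2}$,
\[
\Big\|\sum_rP_1\cdots P_{r-1}\zeta_r\Big\|\leq Ct\sigma^{-1}\Big(\sum_rb_r^2\Big)^{1/2}.
\]
\end{alem}

\begin{proof}
Define deterministic vectors by $a_{k+1}=0$ and $a_r=\E(\zeta_r+P_ra_{r+1})$. Then $\|a_r\|\leq\sum_{r'\geq r}(1-\sigma)^{r'-r}b_{r'}$, so that $\sum\|a_r\|^2\leq\sigma^{-2}\sum b_r^2$. The sum in question equals
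\[
a_1+\sum_rP_1\cdots P_{r-1}(\zeta_r+P_ra_{r+1}-a_r).
\]
The second term is a martingale with increments bounded by $c_r=b_r+\|a_r\|+\|a_{r+1}\|$. By Azuma's inequality in Hilbert space \cite{Pin}, its norm exceeds $\rho$ with probability at most $2\exp(-\rho^2/(2\sum c_r^2))$.
\end{proof}

In the text this lemma is used with $t=q$.

\end{document}
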